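\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[A short proof of the bound for smooth cyclic covers]{A short proof of the Heath-Brown--Pierce bound for smooth cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14G05 (11D45, 11L07, 11N36)}

\begin{abstract}
Heath-Brown and Pierce bounded the number of perfect $r$-th power values of a polynomial in $n$ variables with nonsingular leading form, and deduced Serre's conjecture for smooth cyclic covers of $\PP^{n-1}$ when $n\ge 10$. We give a short proof of their bound, in which one elementary sieve inequality is applied twice and only additive characters occur. The proof gives a better exponent for $n<8$, and applies to any set of values that omits a positive proportion of residue classes modulo many primes.
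\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Z[x_1,\ldots,x_n]$ be a polynomial of degree $d\ge3$ in $n\ge2$ variables, whose leading form $F$ is nonsingular. Given $r\ge2$, we are concerned with the number of integer solutions of
\begin{equation}\label{power}
y^r=f(x_1,\ldots,x_n)
\end{equation}
with $\x\in[-B,B]^n$. When $f=F$ and $r\mid d$, the equation describes a smooth cyclic cover of $\PP^{n-1}$.

For any finite cover $\phi:X\to\PP^{n-1}$ over $\Q$ of degree at least two, let $N_B(\phi)$ count the rational points of $X$ whose image has height at most $B$. Serre \cite[Chapter 13]{Ser} showed that $N_B(\phi)\ll B^{n-1/2}\log B$, and predicted that
\begin{equation}\label{serre}
N_B(\phi)\ll B^{n-1}(\log B)^c
\end{equation}
for some $c$. For smooth cyclic covers Munshi \cite{Mun} obtained the exponent $n-n/(n+1)$, by an argument later corrected and generalized by Bonolis \cite{Bon}. Heath-Brown and Pierce \cite{HBP} then proved (\ref{serre}) for these covers when $n\ge10$. More recently, Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV} have established (\ref{serre}) for all covers of degree at least four by the determinant method, while Diao and Wurzinger \cite{DW} have treated $g(y)=F(\x)$ by the circle method when $n$ is exponentially large in $d$. The distinctive feature of \cite{HBP} is that its exponent falls below $n-1$ as soon as $n>10$, however large $d$ may be.

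To state the result, fix a smooth weight $w:\R^n\to[0,\infty)$ supported in $[-1,1]^n$, put $w_B(\x)=w(\x/B)$, and let
\[
N_{w,B}(f)=\sum_{y\in\Z}\ \sum_{\substack{\x\in\Z^n\\ f(\x)=y^r}}w_B(\x).
\]
If $w\ge1$ on $[-1/2,1/2]^n$, then $N_B(\phi)\le N_{w,2B}(F)$ for the cyclic cover above.

\begin{thm}\label{main}
Let $n\ge2$, and let $f\in\Z[x_1,\ldots,x_n]$ have degree $d\ge3$ and nonsingular leading form. Then for all $r\ge2$ and $B\ge2$,
\[
N_{w,B}(f)\ll B^{n-3n/(2n+10)}(\log B)^2,
\]
with an implied constant depending only on $f$ and $w$.
\end{thm}

For $n\ge8$ this is \cite[Theorem 1]{HBP}. For $2\le n<8$ that theorem has the larger exponent $n-n(n-2)/(6n+4)$, so Theorem \ref{main} contains it in every case. (When $f$ is a form and $n<8$, the bound of Munshi and Bonolis is stronger than both.)

We shall deduce Theorem \ref{main} from a statement that makes no mention of powers.

\begin{thm}\label{general}
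Let $f$ be as in Theorem \ref{main}, and let $0<\kappa<1$ and $B\ge2$. Suppose that $\Scal\subseteq\Z$ has the following property: for each $R\in[B^{1/4},B]$ there are at least $\kappa R/\log R$ primes $p\in(R,2R]$ such that $\Scal$ meets at most $(1-\kappa)p$ residue classes modulo $p$. Then
\[
N(\Scal):=\sum_{\substack{\x\in\Z^n\\ f(\x)\in\Scal}}w_B(\x)\ll_{f,w,\kappa}B^{n-3n/(2n+10)}(\log B)^2.
\]
\end{thm}

We keep the strategy of \cite{HBP}, which is to sieve with primes of two sizes and to remove the smaller primes by the $q$-analogue of van der Corput's method. This combination goes back to Pierce \cite{Pie} and Heath-Brown \cite{HB08}. We depart from \cite{HBP} in three ways.

First, we pass to additive characters \emph{before} differencing. For a modulus $q$ this costs a factor $q^{1/2}$, but the same factor is lost in \cite{HBP} after differencing, when the sum is split according to the ratio of two values of $f$. Paying it at the outset leaves only sums of the form $\sum W(\x/B)e_q(g(\x))$, for which upper bounds suffice. Thus we do not need the main technical result \cite[Proposition 2]{HBP}, an asymptotic formula for a congruence with a coprimality condition, proved by induction on hyperplane sections. The second error term of that formula is the source of the weaker exponent for $n<8$.

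Second, we replace the sieve over almost-primes by two applications of an ordinary sieve over primes, the first supplying the weight for the second.

Third, we sieve with the indicator function of $\Scal$ modulo $p$, less its mean. Such weights appear in \cite{Bon} and \cite{BSW}; here we need nothing about them beyond Parseval's identity. Primes dividing $f(\x)$ then require no attention, and the bound for the zeros of $f$ that \cite{HBP} imports from \cite[Theorem 2]{HB94} is not used.

The geometric ideas that remain, namely restricting a differenced form to linear subspaces and controlling the bad shifts through the Hessian, are due to Heath-Brown \cite{HB94}; see also \cite{BHB} and \cite[Lemma 4.1]{MV}. The closest relative of our exponential sum estimates is \cite[\S2]{DW}, where a sum to a prime modulus is likewise cut into nonsingular slices in a single step. We give complete proofs of the versions we need. Apart from textbook facts, the only result used without proof in Theorems \ref{main} and \ref{general} is Deligne's bound (\ref{deligne}), on which \cite{HBP} also rests.

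Throughout, $e_q(t)=\exp(2\pi it/q)$. A form over a field is called nonsingular if its partial derivatives have no common zero other than $\zero$ over the algebraic closure. Implied constants may depend on $f$, $w$ and $\kappa$ unless stated otherwise. We assume, as we may, that $B$ is large in terms of these.

\section{The sieve}

Let $\Scal$ be as in Theorem \ref{general}. For a prime $p$ let $\Omega_p$ be the image of $\Scal$ in $\F_p$, and put
\[
\psi_p(t)=\mathbf{1}_{\Omega_p}(t\bmod p)-\frac{\#\Omega_p}{p}.
\]
This function has period $p$ and mean zero, and $|\psi_p|\le1$. For $B^{1/4}\le R\le B$ let $\Pcal_R$ be the set of primes $p\in(R,2R]$ with $\#\Omega_p\le(1-\kappa)p$, and define
\[
\Psi_R(\x)=\frac1{\#\Pcal_R}\sum_{p\in\Pcal_R}\psi_p(f(\x)).
\]
Then $\Psi_R$ is real, and $\Psi_R(\x)\ge\kappa$ whenever $f(\x)\in\Scal$.

\begin{lemma}\label{sieve}
Let $B^{1/4}\le R\le B$, and let $\omega:\Z^n\to[0,\infty)$ have finite support. Then
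\[
\sum_{\x}\omega(\x)\Psi_R(\x)^2\le\frac{\log R}{\kappa R}\sum_{\x}\omega(\x)
+2R\max_{q,a}\Big|\sum_{\x}\omega(\x)e_q(af(\x))\Big|,
\]
where $q$ runs over products of two distinct primes in $(R,2R]$, and $(a,q)=1$.
\end{lemma}

\begin{proof}
Expand $\Psi_R^2$ as an average over pairs $p,p'\in\Pcal_R$. The pairs with $p=p'$ contribute at most $(\#\Pcal_R)^{-1}\sum\omega(\x)$, which gives the first term. For the other pairs, write
\[
\psi_p(t)=\sum_{a=1}^{p-1}\lambda_p(a)e_p(at),
\]
the constant term being zero. Parseval's identity gives $\sum_a|\lambda_p(a)|^2\le1$, whence $\sum_a|\lambda_p(a)|\le p^{1/2}$. So if $p\ne p'$ and $q=pp'$, then $\psi_p(t)\psi_{p'}(t)$ is a linear combination of the functions $e_q(at)$ with $(a,q)=1$, and the absolute values of the coefficients sum to at most $q^{1/2}\le2R$. This gives the second term.
\end{proof}

We will apply the lemma to the two sums
\[
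\Sigma_1=\sum_{\x}w_B(\x)\Psi_R(\x)^2,\qquad
\Sigma_2=\sum_{\x}w_B(\x)\Psi_R(\x)^2\Psi_{R^2}(\x)^2,
\]
the second being defined when $R\le B^{1/2}$. By positivity,
\begin{equation}\label{majorants}
N(\Scal)\le\kappa^{-2}\Sigma_1\qquad\text{and}\qquad N(\Scal)\le\kappa^{-4}\Sigma_2.
\end{equation}
In treating $\Sigma_2$ we will remove the factor $\Psi_R^2$ by splitting into residue classes. The estimate needed for this asserts square-root cancellation on average over the classes.

\begin{prop}\label{meansquare}
Let $B^{1/2}\le P\le B$, and let $q$ be a product of two distinct primes in $(P,2P]$. Let $a$ and $m$ be integers coprime to $q$, with $m\ge P$, and put
\[
T(\bb)=\sum_{\x\equiv\bb\ (\mathrm{mod}\ m)}w_B(\x)e_q(af(\x)).
\]
Then
\[
\sum_{\bb\in(\Z/m\Z)^n}|T(\bb)|^2\ll B^n.
\]
\end{prop}

\section{The van der Corput step}

To prove Proposition \ref{meansquare} we open the square, which gives
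\begin{equation}\label{open}
\sum_{\bb}|T(\bb)|^2=\sum_{\h\in\Z^n}S(\h),\qquad
S(\h)=\sum_{\x\in\Z^n}W_{\h}(\x/B)e_q(g_{\h}(\x)),
\end{equation}
where
\[
W_{\h}(\y)=w(\y)w(\y+m\h/B),\qquad g_{\h}(\x)=a\big(f(\x+m\h)-f(\x)\big).
\]
The derivatives of $W_{\h}$ are bounded uniformly in $\h$, and $W_{\h}$ vanishes identically unless $\h\in[-H,H]^n$, where $H=2B/P$. Note that $2\le H\le2P$. The polynomial $g_{\h}$ has degree at most $d-1$, and its part of degree $d-1$ is $amF_{\h}$, where
\[
F_{\h}(\x)=\h\cdot\nabla F(\x).
\]

The form $F_{\h}$ may be singular, so we look for cancellation along a subspace on which it is not. Given an integral form $G$ in $n$ variables and $1\le k\le n$, we call an $n\times k$ integer matrix $M$ a \emph{$k$-section of $G$ modulo $q$} if the form $G(M\tb)$ in $\tb=(t_1,\ldots,t_k)$ is nonsingular modulo each prime factor of $q$. The next two results are proved in \S\ref{secprop} and \S\ref{seclemma}.

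\begin{prop}\label{complete}
Let $q$ be a product of two distinct primes exceeding $d$. Let $g\in\Z[x_1,\ldots,x_n]$ satisfy $2\le\deg g\le d$, and suppose that its leading form has a $k$-section $M$ modulo $q$. If $W$ is smooth and supported in $[-1,1]^n$, then
\[
\sum_{\x\in\Z^n}W(\x/B)e_q(g(\x))\ll B^{n-k}q^{k/2}(1+B/q)^k.
\]
The implied constant depends only on $n$, $d$, $M$ and a bound for $W$ and its derivatives of order at most $n+1$.
\end{prop}

\begin{lemma}\label{sections}
There is an integer $C$, depending only on $F$, with the following property. Let $1\le k\le n$ and $H\ge1$, and let $q$ be a product of two distinct primes, each exceeding $\max(C,H/2)$. Then for all but $O_F(H^{k-1})$ integer vectors $\h\in[-H,H]^n$, the form $F_{\h}$ has a $k$-section modulo $q$ with entries in $\{1,\ldots,C\}$.
\end{lemma}

Let $k(\h)$ be the largest $k$ for which $F_{\h}$ has such a section, and put $k(\h)=0$ if there is none. If $k(\h)=k$ then
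\[
S(\h)\ll B^{n-k}P^k.
\]
This is trivial for $k=0$. For $k\ge1$ it follows from Proposition \ref{complete}, since $g_{\h}$ then has degree $d-1\ge2$, while $(am,q)=1$ and $B\le q\le4P^2$.

On the other hand, only $O(H^k)$ vectors $\h\in[-H,H]^n$ have $k(\h)=k$. This is trivial for $k=n$, and for $k<n$ it follows from Lemma \ref{sections} with $k+1$ in place of $k$. Hence (\ref{open}) is
\[
\ll\sum_{k=0}^nH^kB^{n-k}P^k\ll B^n,
\]
and Proposition \ref{meansquare} follows.

\section{Estimating the sieve terms}

We now prove Theorem \ref{general}, beginning with $\Sigma_1$. By the Nullstellensatz, $F$ is nonsingular modulo all large primes. So for the pairs $q,a$ in Lemma \ref{sieve}, the identity matrix is an $n$-section of $aF$ modulo $q$. Taking $\omega=w_B$ in that lemma and using Proposition \ref{complete}, we obtain
\begin{equation}\label{sigma1}
\Sigma_1\ll B^nR^{-1}\log B+R\,(R^n+B^nR^{-n})\ll B^nR^{-1}\log B+R^{n+1},
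\end{equation}
since $n\ge2$. If $n\le4$ we take $R=B^{3n/(2n+10)}$. Then $B^{1/4}\le R\le B$ and $R^{n+2}\le B^n$, so the theorem follows from (\ref{majorants}) and (\ref{sigma1}).

If $n\ge5$ we take $R=B^{n/(2n+10)}$ and $P=R^2$, so that $B^{1/2}\le P\le B$. Lemma \ref{sieve}, with $P$ in place of $R$ and $\omega=w_B\Psi_R^2$, gives
\[
\Sigma_2\ll\frac{\log B}{P}\,\Sigma_1+P\max_{q,a}\Big|\sum_{\x}w_B(\x)\Psi_R(\x)^2e_q(af(\x))\Big|,
\]
where the prime factors of $q$ now lie in $(P,2P]$. The function $\Psi_R(\x)^2$ is an average of products $\psi_p(f(\x))\psi_{p'}(f(\x))$ with $p,p'\in\Pcal_R$, not necessarily distinct. Each product is at most $1$ in absolute value, and depends only on $\x$ modulo $m=pp'$. Here $P<m\le4P$, and $(m,q)=1$ because $2R\le P$. By Cauchy's inequality and Proposition \ref{meansquare},
\[
\Big|\sum_{\x}w_B(\x)\psi_p(f(\x))\psi_{p'}(f(\x))e_q(af(\x))\Big|
\le\sum_{\bb\in(\Z/m\Z)^n}|T(\bb)|\ll P^{n/2}B^{n/2}.
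\]
Together with (\ref{sigma1}) this yields
\[
\Sigma_2\ll B^nR^{-3}(\log B)^2+R^{n-1}\log B+B^{n/2}R^{n+2}.
\]
The middle term is dominated by the last, and our choice of $R$ makes $B^{n/2}R^{n+2}=B^nR^{-3}=B^{n-3n/(2n+10)}$. In view of (\ref{majorants}), Theorem \ref{general} is proved.

\medskip

To deduce Theorem \ref{main}, let $\Scal$ be the set of $r$-th powers among the values $f(\x)$ with $\x\in\Z^n\cap[-B,B]^n$. Each $\x$ gives at most two values of $y$ in (\ref{power}), so $N_{w,B}(f)\le2N(\Scal)$. If $r<5d$ we use the primes $p\equiv1\pmod r$. These satisfy
\[
\#\Omega_p\le1+(p-1)/r\le2p/3,
\]
and by the prime number theorem for progressions there are $\gg_d R/\log R$ of them in $(R,2R]$. If $r\ge5d$ then $\#\Scal\ll_fB^{1/5}$, so $\#\Omega_p\le2p/3$ for every prime $p>B^{1/4}$. In both cases Theorem \ref{general} applies with $\kappa$ depending only on $d$, once $B$ is large in terms of $f$. This proves Theorem \ref{main}.

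We remark that $y^r$ may be replaced by any $g\in\Z[y]$ of degree $r\ge2$, if the implied constant is allowed to depend on $g$. Indeed, for large $p\equiv1\pmod r$ the polynomial $g$ does not permute $\F_p$ \cite[Corollary 7.5]{LN}, and therefore takes at most $p-(p-1)/r$ values on $\F_p$ \cite[Proposition 2.11]{Tur}. So Theorem \ref{general} applies to $\Scal=g(\Z)$. For $n\ge8$ and $d\ge3$ this sharpens the bound of \cite{Bon}.

\section{Proof of Proposition \ref{complete}}\label{secprop}

We use Deligne's theorem \cite[Th\'eor\`eme 8.4]{Del}: if $Q\in\F_p[t_1,\ldots,t_k]$ has degree $j$ prime to $p$ and nonsingular leading form, then
\begin{equation}\label{deligne}
\Big|\sum_{\tb\in\F_p^k}e_p(Q(\tb))\Big|\le(j-1)^kp^{k/2}.
\end{equation}

Let $G$ be the leading form of $g$. The matrix $M$ has rank $k$, since a primitive vector in its kernel would be a singular point of $G(M\tb)$ modulo every prime. Split $\Z^n$ into cosets of $M\Z^k$. A coset containing a point $\x_0\in[-B,B]^n$ also contains the points $\x_0+M\tb$ with $\tb\in\Z^k\cap[0,B]^k$. There are at least $B^k$ of these, all of size $O(B)$. Hence only $O(B^{n-k})$ cosets meet $[-B,B]^n$, and it suffices to show that each contributes $O(q^{k/2}(1+B/q)^k)$.

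Fix such an $\x_0$, and put $W_0(\tb)=W(\x_0/B+M\tb)$ and $g_0(\tb)=g(\x_0+M\tb)$. By Poisson summation, the contribution of the coset is
\[
\sum_{\tb\in\Z^k}W_0(\tb/B)e_q(g_0(\tb))
=\Big(\frac Bq\Big)^k\sum_{\cc\in\Z^k}\widehat{W_0}\Big(\frac{B\cc}q\Big)\sum_{\tb\in(\Z/q\Z)^k}e_q(g_0(\tb)+\cc\cdot\tb).
\]
As $\deg g\ge2$, the polynomial $g_0(\tb)+\cc\cdot\tb$ has leading form $G(M\tb)$ for every $\cc$. By the Chinese remainder theorem the innermost sum is a product of two sums to prime moduli, in each of which this polynomial is multiplied by a unit. It is therefore $O(q^{k/2})$, by (\ref{deligne}).

The support of $W_0$ and its derivatives of order at most $k+1$ are bounded uniformly in $\x_0$, so integration by parts gives $\widehat{W_0}(\y)\ll(1+|\y|)^{-k-1}$. Thus $\sum_{\cc}|\widehat{W_0}(B\cc/q)|\ll(1+q/B)^k$, and the coset contributes
\[
\ll(B/q)^k(1+q/B)^kq^{k/2}=q^{k/2}(1+B/q)^k,
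\]
as required.

\section{Proof of Lemma \ref{sections}}\label{seclemma}

Regard $\h$ and the entries of the $n\times k$ matrix $M$ as indeterminates. The $k$ partial derivatives of $F_{\h}(M\tb)$ with respect to $\tb$ are forms of degree $d-2\ge1$ in $\tb$. Let $D(\h,M)\in\Z[\h,M]$ be their resultant \cite[Chapter IX, \S3]{Lang}. For values of $\h$ and $M$ in any field, $D(\h,M)\ne0$ if and only if $F_{\h}(M\tb)$ is nonsingular. Let $J\subseteq\Z[\h]$ be the ideal generated by the coefficients of $D$, viewed as a polynomial in $M$.

Take $C$ larger than twice the total degree of $D$ in $M$, for every $k$. Suppose that $\h\in\Z^n$ is exceptional, in the sense that $F_{\h}$ has no $k$-section modulo $q$ with entries in $\{1,\ldots,C\}$. Then one of the two primes $p\mid q$ divides $D(\h,M)$ for at least half of these $C^{nk}$ matrices. By the Schwartz--Zippel lemma, a non-zero polynomial of degree $\delta$ over $\F_p$ vanishes on a proportion at most $\delta/C$ of them, since $p>C$. Hence $D(\h,\cdot)$ is the zero polynomial modulo $p$, which means that $\h$ is a zero of $J$ modulo $p$. It remains to count such zeros.

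We first show that the zero set $Z\subseteq\C^n$ of $J$ satisfies
\begin{equation}\label{dim}
\dim Z\le k-1.
\end{equation}
For $\h\in\C^n$ let $X_{\h}=\{\x\in\C^n:\nabla F_{\h}(\x)=\zero\}$. If this cone has dimension at most $n-k$, then a general $k$-dimensional subspace $L\subseteq\C^n$ meets it only at $\zero$. By Bertini's theorem, $L$ is also transverse to the smooth hypersurface $F_{\h}=0$ in $\C^n\setminus X_{\h}$. The restriction of $F_{\h}$ to $L$ is then nonsingular, so that $\h\notin Z$. Thus $\dim X_{\h}\ge n-k+1$ for every $\h\in Z$, and the cone
\[
Y=\{(\h,\x)\in\C^{2n}:\nabla F_{\h}(\x)=\zero\}
\]
has dimension at least $\dim Z+n-k+1$. However, when $\h=\x$, Euler's identity gives $\nabla F_{\h}(\x)=(d-1)\nabla F(\x)$. Since $F$ is nonsingular, $Y$ meets the $n$-dimensional subspace $\h=\x$ only at the origin. Therefore $\dim Y\le n$, and (\ref{dim}) follows.

By Noether normalization \cite[Chapter 5, Exercise 16]{AM}, there are $s=\dim Z$ linear forms $\ell_1,\ldots,\ell_s\in\Z[\h]$ such that $\Q[\h]/J\Q[\h]$ is integral over $\Q[\ell_1,\ldots,\ell_s]$. On clearing denominators we find, for each $i\le n$, an element of $J$ of the form
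\[
A_ih_i^{N_i}+\sum_{j<N_i}A_{i,j}\big(\ell_1(\h),\ldots,\ell_s(\h)\big)h_i^j,
\]
where $A_i$ is a positive integer and the $A_{i,j}$ are integral polynomials. These depend only on $F$ and $k$, so we may assume that $C$ exceeds every $A_i$.

Now let $p\mid q$, and let $\h\in\Z^n\cap[-H,H]^n$ be a zero of $J$ modulo $p$. There are $O(H^s)$ possibilities for the integers $\ell_1(\h),\ldots,\ell_s(\h)$. Once these are fixed, $h_i$ lies in one of at most $N_i$ residue classes modulo $p$, because $p\nmid A_i$. Each class has $O(1)$ members in $[-H,H]$, because $H<2p$. So there are $O(H^s)$ exceptional vectors, and by (\ref{dim}) this proves Lemma \ref{sections}.

\end{document}
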